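# LOCALIZED ENSEMBLE KALMAN FILTERING FOR VAST STATE SPACE MODELS

Claude

*Autonomous unpublished manuscript*

The ensemble Kalman filter tracks a state of very large dimension $p$ with a small number $n$ of simulated trajectories, whose sample covariance matrix is regularized, or localized, at every step. Because the estimated covariance is fed back into the simulation, the trajectories are dependent and errors may accumulate. This paper proves that they do not accumulate. For linear Gaussian models with spatially local coefficients and a stable exact Kalman filter, an ensemble of size $n\ge C\log(pT)$ reproduces the Kalman filter at all $p$ coordinates and all $T$ time steps. The result covers banding, tapering and thresholding. It allows unstable dynamics, strong coupling and partial observations, and it needs neither inflation nor resampling. We show that the order $\log(pT)$ is necessary for independent perturbations. With locally orthogonal perturbations, a fixed ensemble size works for all $p$ and $T$. The theory extends to nonlinear dynamics with small noise.

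**1. Introduction.** Data assimilation combines a dynamical model with noisy observations in order to track the state of a system. In weather forecasting the state has many millions of coordinates, and the covariance matrix in the Kalman filter can be neither stored nor propagated. The ensemble Kalman filter (EnKF) replaces it by the sample covariance of $n$ simulated trajectories [Evensen (1994), Burgers, van Leeuwen and Evensen (1998)]. For fixed dimension, the theory includes convergence as $n\to\infty$ [Le Gland, Monbet and Tran (2011)] and bounds that are uniform in time [Del Moral and Tugaut (2018), Bishop and Del Moral (2023)]. Smaller ensembles are known to suffice when the dynamics has a low effective dimension [Majda and Tong (2018), Sanz-Alonso and Waniorek (2025)].

In a spatially extended system the number of unstable directions may be proportional to $p$. Consider $p$ independent coordinates, each of which doubles at every step, receives unit noise and is observed with unit noise. The Kalman gain is at least $I/2$. The ensemble gain has rank less than $n$, so it is far from the Kalman gain whenever $n\le p$. The practical remedy is localization, which suppresses the sample covariances between distant coordinates [Houtekamer and Mitchell (2001)]. A basic open problem is to prove that the localized filter, with $n$ much smaller than $p$, stays close to the optimal filter over long times.

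The closest results known to us are the following. Furrer and Bengtsson (2007) and Al-Ghattas and Sanz-Alonso (2024) analyze a single localized update of an independent ensemble. Wang, Sun and Chen (2025) give one-step and multi-step bounds under structural assumptions on the forecast covariance. Tong (2018) shows that the error of a local EnKF is dominated by its own ensemble covariance when $n$ exceeds a multiple of $\log p$. That theorem assumes that the ensemble covariance keeps a stable localized structure, which is verified there for sparse observations and weak interactions. De Wiljes and Tong (2020) treat nonlinear dynamics with complete and accurate observations. For local particle filters, Rebeschini and van Handel (2015) obtain bounds uniform in time and dimension, again under a weak interaction condition.

This paper solves the problem for the perturbed observation EnKF in linear Gaussian models. We assume only that the coefficients are local on a set with $D$-dimensional volume growth and that the exact Kalman filter is stable in the spectral norm. Nothing is assumed about the ensemble covariance or the strength of the coupling. The results are as follows.

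- With banding or thresholding, the excess error covariance over the Kalman filter is of order $\log(pT)/n$, up to a power of $\log n$, simultaneously at all times up to $T$.
- If $n=o(\log(pT))$, the largest error variance can diverge, even with perfect localization.
- If the simulated perturbations come from a suitable orthogonal design, the excess is at most $C\exp(-cn^{1/(D+1)})$ for all $p$ and all times.
- For nonlinear dynamics with small noise, the filter follows the Kalman filter of the linearized model. This covers a partially observed Lorenz-96 model along bounded trajectories.

To our knowledge, these are the first long-time comparisons of a localized EnKF with the optimal filter that require no weak coupling. We do not treat square root filters or nonlinear models with large noise.

The method comes from volatility matrix estimation. Wang and Zou (2010) carried the banding and thresholding of Bickel and Levina (2008a, 2008b) over to dependent data in two stages. They first bound each entry of a raw estimator, and then regularize to obtain a bound on the row sums of the error. We close these two stages into a loop. A row-sum bound on past errors yields an entrywise bound on the next sample covariance, and it does so pathwise, so the dependence between trajectories plays no role. The loop contracts because the Kalman gain minimizes the error covariance, which makes the effect of an error in the gain quadratic.

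Sections 2 and 3 describe the model and the filter. Section 4 states the results, and Section 5 verifies the conditions in examples. Sections 6 and 7 contain the proofs.

## 2. The set-up.

2.1. *State model and observed data.* The state $X_t$ and the observation $Y_t$ take values in $\mathbb R^p$ and satisfy

$$X_0=m_0+F_{-1}w_{-1},\qquad X_{t+1}=A_tX_t+F_tw_t,\qquad Y_t=H_tX_t+G_tv_t. \tag{1}$$

Here $w_t$ and $v_t$ are independent $N(0,I_p)$ vectors, and the coefficients are known $p$ by $p$ matrices. Partial observation corresponds to zero rows in $H_t$. Put $Q_t=F_tF_t^\top$, $R_t=G_tG_t^\top$ and $P_0=Q_{-1}$. The coordinates carry a distance $\rho(i,j)$. We allow $\rho(i,j)=0$ for $i\ne j$, so that several variables may share a site.

2.2. *The Kalman filter.* Given $Y_0,\dots,Y_{t-1}$, the law of $X_t$ is $N(m_t,P_t)$, where

$$S_t=H_tP_tH_t^\top+R_t,\qquad K_t=P_tH_t^\top S_t^{-1},\qquad m_{t+1}=A_t[m_t+K_t(Y_t-H_tm_t)],$$

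$$P_{t+1}=A_t[P_t-P_tH_t^\top S_t^{-1}H_tP_t]A_t^\top+Q_t. \tag{2}$$

Let $\Phi_t=A_t(I-K_tH_t)$ and $\Phi_{t,s}=\Phi_{t-1}\cdots\Phi_s$, with $\Phi_{t,t}=I$.

For any other gains $\widehat K_t$, define $\widehat\Phi_t$ and $\widehat\Phi_{t,s}$ in the same way, and put

$$\widehat P_0=P_0,\qquad \widehat P_{t+1}=\widehat\Phi_t\widehat P_t\widehat\Phi_t^\top+A_t\widehat K_tR_t\widehat K_t^\top A_t^\top+Q_t. \tag{3}$$

Completing the square gives the classical identity [Anderson and Moore (1979)]

$$(I-\widehat KH)P(I-\widehat KH)^\top+\widehat KR\widehat K^\top=P-PH^\top S^{-1}HP+(\widehat K-K)S(\widehat K-K)^\top,$$

where the time index is suppressed. Subtracting (2) from (3) and iterating, we get

$$\widehat P_t-P_t=\sum_{s=0}^{t-1}\widehat\Phi_{t,s+1}A_s(\widehat K_s-K_s)S_s(\widehat K_s-K_s)^\top A_s^\top\widehat\Phi_{t,s+1}^\top. \tag{4}$$

This is an algebraic identity, valid however the gains are chosen.

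## 3. Filtering methodology.

3.1. *Ensemble covariance matrix.* Fix $n\ge2$ and perturbation vectors $w_t^j,v_t^j\in\mathbb R^p$, $j=1,\dots,n$. The ensemble starts from $x_0^j=m_0+F_{-1}w_{-1}^j$. At time $t$ it has mean and covariance

$$\bar x_t=\frac1n\sum_{j=1}^nx_t^j,\qquad \widehat\Sigma_t=\frac1{n-1}\sum_{j=1}^n(x_t^j-\bar x_t)(x_t^j-\bar x_t)^\top.$$

From a regularized version $\tilde P_t$ of $\widehat\Sigma_t$, we compute

$$\widehat K_t=\tilde P_tH_t^\top(H_t\tilde P_tH_t^\top+R_t)^{-1}, \tag{5}$$

$$x_{t+1}^j=A_t[x_t^j+\widehat K_t(Y_t+G_tv_t^j-H_tx_t^j)]+F_tw_t^j. \tag{6}$$

We set $\widehat K_t=0$ if the inverse in (5) does not exist.

3.2. *Regularize the ensemble covariance.* We consider three choices of $\tilde P_t$.

*Banding* at radius $b\ge1$ keeps the entries with $\rho(i,j)\le b$ and sets the others to zero.

*Tapering* at radius $b\ge 1$ multiplies entry $(i,j)$ by a symmetric weight $\ell_{ij}\in[0,1]$. We require $\ell_{ij}=0$ for $\rho(i,j)>b$ and $1-\ell_{ij}\le M\rho(i,j)^2/b^2$, where $M$ is a constant. The standard taper of Gaspari and Cohn (1999) is of this kind.

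*Thresholding* at level $\varpi\in(0,1)$ keeps the entries of absolute value at least $\varpi$. It does not use $\rho$, so it applies when the geometry is unknown.

3.3. *Choice of perturbations.* The usual filter takes *independent perturbations*: all $w_t^j,v_t^j$ are independent $N(0,I_p)$ vectors, independent of the noise in (1). We write $\bar w_t,\bar v_t$ for their averages over $j$, and $\mathcal G$ for the $\sigma$-field generated by all $w_t^j-\bar w_t$ and $v_t^j-\bar v_t$.

We also consider *locally orthogonal perturbations* of integer range $r$. Color the coordinates with $\chi$ colors so that distinct coordinates of the same color are at distance greater than $r$. A *label* is a triple consisting of a type ($w$ or $v$), a time $s$ and a coordinate $k$. Its *class* consists of its type, the residue of $s$ modulo $r$ and the color of $k$. If $n>2r\chi$, we can assign to the classes orthonormal vectors in $\mathbb R^n$ that are orthogonal to $(1,\dots,1)$. The $n$ perturbations with a given label are then the entries of $\sqrt{n-1}$ times the vector of its class. This construction combines the second-order exact sampling of Pham (2001) with the coloring used in matrix probing [Tang and Saad (2012)].

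**4. Convergence theory.** For a matrix $U$, let $\|U\|_2$ be the spectral norm, $\|U\|_{\max}$ the largest absolute entry and $\|U\|_\infty$ the largest absolute row sum. For a vector, $\|\cdot\|_\infty$ is the largest absolute entry. For $g\ge0$ and a $p$ by $p$ matrix $U$, define

$$\|U\|_{[g]}=\max\Big\{\max_i\sum_j|U_{ij}|e^{g\rho(i,j)},\ \max_j\sum_i|U_{ij}|e^{g\rho(i,j)}\Big\}.$$

By the triangle inequality for $\rho$, this norm is submultiplicative. It is invariant under transposition, and $\|U\|_2\le\|U\|_{[0]}\le\|U\|_{[g]}$.

We impose the following conditions up to a horizon $T\ge1$, with constants $M\ge1$, $D\ge1$, $\alpha>0$ and $0<\theta<1$.

A1: For all $i$ and all $r\ge0$, $\#\{j:\rho(i,j)\le r\}\le M(1+r)^D$. Each of $A_t,H_t,F_t,G_t$ has $\|\cdot\|_{[\alpha]}$ at most $M$, and $R_t\succeq M^{-1}I$.

A2: For $0\le s\le t\le T$, $\|P_t\|_2\le M$ and $\|\Phi_{t,s}\|_2\le M\theta^{t-s}$.

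All constants below are positive and depend only on $M,D,\alpha,\theta$. In particular they do not depend on $n$, $p$ or $T$. The values of $c$ and $C$ may vary between occurrences.

THEOREM 1. *Under A1 and A2 there are $\gamma\in(0,\alpha/2]$ and $\theta_1<1$ such that, for $0\le s\le t\le T$,*

$$\|P_t\|_{[2\gamma]}+\|S_t^{-1}\|_{[2\gamma]}\le C,\qquad \|\Phi_{t,s}\|_{[2\gamma]}\le C\theta_1^{t-s}.$$

REMARK 1. Condition A2 concerns only the exact filter and says nothing about spatial structure. Theorem 1 shows that the structure needed for localization follows from it. Related decay results are known for the time-invariant Riccati equation in control theory; see Shin et al. (2023). Our proof uses the conjugation device of Combes and Thomas (1973).

For a sampling error level $\eta\in(0,1)$, define

$$\delta=\begin{cases}b^D\eta+e^{-\gamma b}&\text{for banding},\\ b^D\eta+b^{-2}&\text{for tapering},\\ \varpi\log^D(e/\varpi)&\text{for thresholding with }\varpi\ge C_*\eta,\end{cases} \tag{7}$$

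where $C_*\ge1$ is a sufficiently large constant. In each case $\delta\ge\eta$.

THEOREM 2. *Assume A1 and A2, and use independent perturbations. There is $\delta_0>0$ such that, if $\delta\le\delta_0$, then with probability at least $1-18(pT)^2e^{-cn\eta^2}$ the following bounds hold for all $t\le T$:*

$$\|\tilde P_t-P_t\|_{[0]}+\|\widehat K_t-K_t\|_{[0]}\le C\delta, \tag{8}$$

$$\big\|E[(\bar x_t-m_t)(\bar x_t-m_t)^\top\mid\mathcal G]\big\|_2\le C(\delta^2+n^{-1}). \tag{9}$$

*The matrix in (9) equals the excess error covariance $E[(\bar x_t-X_t)(\bar x_t-X_t)^\top\mid\mathcal G]-P_t$.*

REMARK 2. Any prescribed accuracy is reached with a constant radius and $n\ge C\log(pT)$, where the constants now also depend on the accuracy. Thus an ensemble of size $n\ge C\log p$ remains accurate for $e^{cn}$ steps. For a rate, take $\eta=C\{\log(pT)/n\}^{1/2}$ and either band at $b=\gamma^{-1}\log(1/\eta)$ or threshold at $\varpi=C_*\eta$. The right side of (9) is then at most

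$$C\,\frac{\log(pT)}{n}\,\log^{2D}\Big(\frac{n}{\log(pT)}\Big).$$

THEOREM 3. *Let $A_t=2I$, $H_t=F_t=G_t=I$ and $\rho(i,j)=(b+1)|i-j|$, so that banding or tapering at radius $b$ keeps exactly the diagonal. Then A1 and A2 hold with absolute constants, and $P_t\preceq5I$. With independent perturbations, for every integer $k\ge1$,*

$$\Pr\Big(\max_{t\le T}\max_{i\le p}E[(\bar x_{t,i}-X_{t,i})^2\mid\mathcal G]\ge2^k\Big)\ge1-\exp\Big(-p\Big\lfloor\frac T{k+1}\Big\rfloor e^{-3nk}\Big).$$

REMARK 3. If $T\to\infty$ and $n=o(\log(pT))$, the largest error variance tends to infinity in probability. Hence $\log(pT)$ is the exact order of the ensemble size that the usual filter needs for uniform accuracy over this class of models. The next theorem shows that the obstruction comes from the independent sampling of the perturbations.

THEOREM 4. *Assume A1 and A2, with $T=\infty$ allowed. There is $C_0$ with the following property. Let $b\ge C_0$, $r\ge C_0b$ and $n\ge1+2rM(1+r)^D$. Then locally orthogonal perturbations of range $r$ exist, and the banded filter that uses them satisfies*

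$$\sup_{t}\|\widehat K_t-K_t\|_{[\gamma]}\le Ce^{-\gamma b},\qquad \sup_t\big\|E[(\bar x_t-m_t)(\bar x_t-m_t)^\top]\big\|_2\le Ce^{-2\gamma b}.$$

REMARK 4. Taking $b$ and $r$ of order $n^{1/(D+1)}$ gives the bound $C\exp(-cn^{1/(D+1)})$. It is free of $p$ and $T$, and it decays faster than the Monte Carlo rate $1/n$.

Finally, consider the nonlinear model with noise level $\sigma>0$,

$$X_0=m_0+\sigma F_{-1}w_{-1},\qquad X_{t+1}=\Psi_t(X_t)+\sigma F_tw_t,\qquad Y_t=H_tX_t+\sigma G_tv_t,$$

where $\Psi_t$ is differentiable. The filter starts from $x_0^j=m_0+\sigma F_{-1}w^j_{-1}$ and evolves by

$$x_{t+1}^j=\Psi_t\big(x_t^j+\widehat K_t(Y_t+\sigma G_tv_t^j-H_tx_t^j)\big)+\sigma F_tw_t^j.$$

Here $\widehat\Sigma_t$ is $\sigma^{-2}$ times the sample covariance, and $\widehat K_t$ is given by (5). Let $A_t$ be the Jacobian of $\Psi_t$ at the true state $X_t$, and define $P_t,K_t,\Phi_t$ from it as in Section 2.2. The Kalman filter of this linearized model has normalized error

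$$e_0^*=-F_{-1}w_{-1},\qquad e_{t+1}^*=\Phi_te_t^*+A_tK_tG_tv_t-F_tw_t.$$

Let $\mathcal E$ be the event that A1 and A2 hold and that, for $t\le T$ and $\|h\|_\infty\le1$,

$$\|\Psi_t(X_t+h)-\Psi_t(X_t)-A_th\|_\infty\le M\|h\|_\infty^2. \tag{10}$$

THEOREM 5. *Use independent perturbations, and put $\Lambda=2\{\log(npT)\}^{1/2}$. There is $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\sigma\Lambda^2\le\eta$, then on $\mathcal E$, outside an event of probability at most $C(pT)^2e^{-cn\eta^2}+12/(npT)$, we have (8) and*

$$\|\bar x_t-X_t\|_\infty\le C\sigma\Lambda,\qquad \|\bar x_t-X_t-\sigma e_t^*\|_\infty\le C\delta\sigma\Lambda$$

*for all $t\le T$.*

REMARK 5. The filter uses neither the Jacobians nor the true trajectory. For a fixed accuracy, $n$ of order $\log(pT)$ and $\sigma$ of order $1/\log(pT)$ suffice.

## 5. Examples.

5.1. *Detectable systems.* Assume A1 and $Q_t\succeq cI$ for $t\ge0$. Suppose that there are gains $K_t'$, bounded in spectral norm, for which products of consecutive matrices $A_t(I-K_t'H_t)$ decay geometrically in spectral norm. These gains need not be local or known. We show that A2 holds.

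With the gains $K'_t$ the solution of (3) is bounded. Since the right side of (4) is positive semidefinite, $P_t\preceq CI$, and we may take $C>c$. With the gains $K_t$, (3) gives

$$\Phi_tP_t\Phi_t^\top\preceq P_{t+1}-cI\preceq(1-c/C)P_{t+1}.$$

Hence $\Phi_{t,s}P_s\Phi_{t,s}^\top\preceq(1-c/C)^{t-s}CI$. As $P_s\succeq cI$ for $s\ge1$ and $\Phi_0$ is bounded, A2 follows.

For example, if $H_t=I$ we can take $K_t'=I$. Then every sequence $A_t$ satisfying A1 is covered, however unstable or strongly coupled.

5.2. *The partially observed Lorenz-96 model.* Put the coordinates on a cycle whose length $p$ is a multiple of three. For a step size $\tau\in(0,1)$ and a forcing $f$, let

$$\Psi(x)_i=x_i+\tau[(x_{i+1}-x_{i-2})x_{i-1}-x_i+f],\qquad F_t=G_t=I.$$

As in Law et al. (2016), observe two of every three coordinates. That is, $H$ is diagonal, with $H_{ii}=0$ if three divides $i$ and $H_{ii}=1$ otherwise.

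Condition (10) holds with constant $2$. On the event $\max_{t\le T}\|X_t\|_\infty\le B$, the Jacobians are banded with bounded entries, so A1 holds. An unobserved coordinate $i$ interacts only with $i-2$, $i-1$ and $i+1$, all of which are observed. Therefore

$$(I-H)A_t(I-H)=(1-\tau)(I-H).$$

With $K_t'=H$, a product of $k$ consecutive matrices $A_t(I-H)$ has norm at most $C(1-\tau)^{k-1}$. By Section 5.1, A2 holds. So Theorem 5 applies on this event, with constants depending only on $\tau$ and $B$.

**6. Proofs of Theorems 2–5.** In this section we take Theorem 1 as given. Its proof in Section 7 uses only the first lemma below.

LEMMA 1. *Let $\|\cdot\|$ be a submultiplicative norm. Suppose that $\|\Phi_{t',s'}\|\le L\vartheta^{t'-s'}$ for $s\le s'\le t'\le t$, and that $\|\Phi_u'-\Phi_u\|\le a$ for $s\le u<t$. Then $\|\Phi_{t-1}'\cdots\Phi_s'\|\le L(\vartheta+La)^{t-s}$.*

PROOF. Write $\Phi_u'=\Phi_u+(\Phi_u'-\Phi_u)$ and expand the product. A term with $k$ differences contains $k+1$ possibly empty unperturbed products, so its norm is at most $L^{k+1}a^k\vartheta^{t-s-k}$. There are $\binom{t-s}{k}$ such terms, and the binomial theorem gives the bound. □

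We next express the ensemble through the perturbations. Let $Z_t$, $W_t$ and $V_t$ be the $p$ by $n$ matrices with columns $x_t^j-\bar x_t$, $w_t^j-\bar w_t$ and $v_t^j-\bar v_t$, each divided by $\sqrt{n-1}$. By (6),

$$Z_0=F_{-1}W_{-1},\qquad Z_{t+1}=\widehat\Phi_tZ_t+A_t\widehat K_tG_tV_t+F_tW_t,\qquad\widehat\Sigma_t=Z_tZ_t^\top. \tag{11}$$

Stack $W_{-1},\dots,W_{t-1},V_0,\dots,V_{t-1}$ into a matrix $N_t$, whose rows are indexed by labels. Let $\Gamma_t$ be the matrix with $p$ rows whose corresponding column blocks are

$$\widehat\Phi_{t,s+1}F_s\quad(-1\le s<t),\qquad \widehat\Phi_{t,s+1}A_s\widehat K_sG_s\quad(0\le s<t). \tag{12}$$

Then $Z_t=\Gamma_tN_t$, and (3) gives $\widehat P_t=\Gamma_t\Gamma_t^\top$. With $\Omega_t=N_tN_t^\top$ we obtain

$$\widehat\Sigma_t-\widehat P_t=\Gamma_t(\Omega_t-I)\Gamma_t^\top,\qquad \|\widehat\Sigma_t-\widehat P_t\|_{\max}\le\|\Gamma_t\|_\infty^2\,\|\Omega_t-I\|_{\max}. \tag{13}$$

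The matrix $\Gamma_t$ depends on $N_t$ through the gains. This does not affect (13), which holds for every realization.

LEMMA 2. *There are $\varepsilon_0>0$, $\theta_2<1$ and $C_1$ such that the following holds for $g\in\{0,\gamma\}$ and $\varepsilon\le\varepsilon_0$.*

(i) *If $\|\tilde P_s-P_s\|_{[g]}\le\varepsilon$, then the inverse in (5) exists at time $s$ and $\|\widehat K_s-K_s\|_{[g]}\le C_1\varepsilon$.*

(ii) *Suppose that the hypothesis of* (i) *holds for all $s<t$. Then $\|\widehat\Phi_{t,s}\|_{[g]}\le C_1\theta_2^{t-s}$ for $s\le t$, each block in (12) has $\|\cdot\|_{[g]}$ at most $C_1\theta_2^{t-s}$, and*

$$\|\Gamma_t\|_\infty\le C_1,\qquad\|\widehat P_t-P_t\|_{[g]}\le C_1\varepsilon^2.$$

PROOF. By A1 and Theorem 1, the matrices $P_s,S_s,S_s^{-1},K_s$ are bounded in $\|\cdot\|_{[g]}$. The matrix inverted in (5) differs from $S_s$ by at most $M^2\varepsilon$ in this norm. For small $\varepsilon_0$, a Neumann series shows that it is invertible and that its inverse is within $C\varepsilon$ of $S_s^{-1}$. This proves (i).

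It follows that $\|\widehat\Phi_s-\Phi_s\|_{[g]}\le C\varepsilon$. Theorem 1 and Lemma 1 give the bound on $\widehat\Phi_{t,s}$ with $\theta_2=(1+\theta_1)/2$, after reducing $\varepsilon_0$. The bounds on the blocks follow by submultiplicativity, and summing them bounds $\|\Gamma_t\|_\infty$. Finally, the $s$th term of (4) has norm at most $C\theta_2^{2(t-s)}\varepsilon^2$, and these bounds sum to at most $C\varepsilon^2$. □

LEMMA 3. *Suppose that $\|\widehat\Sigma_t-\widehat P_t\|_{\max}\le C_2\eta$ and, in the case of thresholding, that $\varpi\ge2C_2\eta$. Then*

$$\|\tilde P_t-P_t\|_{[0]}\le C_3\delta+2\|\widehat P_t-P_t\|_{[0]},$$

*where $C_3$ depends only on $C_2$ and the constants in A1 and A2.*

PROOF. Drop the time index and write $\widehat\Sigma=P+B+U$, where $B=\widehat P-P$ and $\|U\|_{\max}\le C_2\eta$.

For banding or tapering with weights $\ell_{ij}$,

$$|\tilde P_{ij}-P_{ij}|\le|B_{ij}|+C_2\eta\,1\{\rho(i,j)\le b\}+(1-\ell_{ij})|P_{ij}|.$$

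The second term has row sums at most $C_2M(1+b)^D\eta$. By Theorem 1, the third has row sums at most $Ce^{-2\gamma b}$ for banding and $Cb^{-2}$ for tapering.

For thresholding we have $|U_{ij}|\le\varpi/2$. If entry $(i,j)$ is kept, then $\varpi/2\le|P_{ij}|+|B_{ij}|$, so $|U_{ij}|\le\min(|P_{ij}|,\varpi)+|B_{ij}|$. If it is removed, then $|P_{ij}|\le3\varpi/2+|B_{ij}|$. In both cases

$$|\tilde P_{ij}-P_{ij}|\le2\min(|P_{ij}|,\varpi)+2|B_{ij}|.$$

Splitting the sum at distance $a=(2\gamma)^{-1}\log(1/\varpi)$ gives

$$\sum_j\min(|P_{ij}|,\varpi)\le M(1+a)^D\varpi+Ce^{-2\gamma a}\le C\delta.$$

Column sums equal row sums by symmetry. □

LEMMA 4. *In model (1) with independent perturbations,*

$$E[(\bar x_t-X_t)(\bar x_t-X_t)^\top\mid\mathcal G]=(1+n^{-1})\widehat P_t,$$

$$E[(\bar x_t-m_t)(\bar x_t-m_t)^\top\mid\mathcal G]=(1+n^{-1})\widehat P_t-P_t.$$

*With locally orthogonal perturbations the gains are deterministic, and the same identities hold without conditioning and without the term $n^{-1}$.*

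PROOF. By (11) the gains, and hence $\Gamma_t$, are functions of the centered perturbations. Averaging (6) and subtracting (1) gives $\bar x_t-X_t=\Gamma_t\zeta$, where $\zeta$ stacks the vectors $\bar w_s-w_s$ and $\bar v_s+v_s$. A Gaussian sample mean is independent of the centered sample. So $\zeta$ is independent of $\mathcal G$ and has law $N(0,(1+n^{-1})I)$. This gives the first identity.

The vector $m_t-X_t$ has law $N(0,P_t)$ and is independent of $Y_0,\dots,Y_{t-1}$ together with all the perturbations. The vector $\bar x_t-m_t$ is a function of those variables. The cross terms therefore vanish, which gives the second identity.

For locally orthogonal perturbations $\bar w_s=\bar v_s=0$, and the same argument applies. □

PROOF OF THEOREM 2. In an orthonormal basis of the complement of $(1,\dots,1)$, the rows of $\sqrt{n-1}\,N_T$ are independent $N(0,I_{n-1})$ vectors. Each entry of $\Omega_T-I$ is therefore an average of $n-1$ independent centered subexponential variables. By Bernstein's inequality it exceeds $\eta$ in absolute value with probability at most $2e^{-cn\eta^2}$. The matrix $N_T$ has at most $3pT$ rows, and each $\Omega_t$ is a principal submatrix of $\Omega_T$. Hence, with the stated probability,

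$$\max_{t\le T}\|\Omega_t-I\|_{\max}\le\eta. \tag{14}$$

The rest of the proof is deterministic on this event. Take $C_2=C_1^2$, $C_*\ge2C_2$ and $\varepsilon=2C_3\delta$. Choose $\delta_0$ so small that $\varepsilon\le\varepsilon_0$ and $4C_1\varepsilon\le1$.

Suppose that $\|\tilde P_s-P_s\|_{[0]}\le\varepsilon$ for all $s<t$, which is vacuous for $t=0$. Lemma 2, (13) and (14) give $\|\widehat\Sigma_t-\widehat P_t\|_{\max}\le C_2\eta$. Lemmas 2 and 3 then give

$$\|\tilde P_t-P_t\|_{[0]}\le C_3\delta+2C_1\varepsilon^2\le\varepsilon. \tag{15}$$

By induction, (15) holds for all $t\le T$. Lemma 2 now yields (8) and $\|\widehat P_t-P_t\|_2\le C\delta^2$. Lemma 4 yields (9) and the final assertion. □

PROOF OF THEOREM 3. Here $P_t=\pi_tI$, with $\pi_0=1$ and $\pi_{t+1}=1+4\pi_t/(1+\pi_t)$. Thus $\pi_t\in[3,5]$ for $t\ge1$. It follows that $\|\Phi_0\|_2=1$ and $\|\Phi_t\|_2=2/(1+\pi_t)\le1/2$ for $t\ge1$. So A2 holds, and A1 holds with $D=1$.

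The gains are diagonal, so the rows of $Z_t$ evolve independently. Fix a row $i$ and regard it as a vector $z_t\in\mathbb R^m$, where $m=n-1$. Write $|\cdot|$ for the Euclidean norm. The gain of this coordinate is $\kappa_t=|z_t|^2/(1+|z_t|^2)$. By (11), given the past,

$$z_{t+1}\sim N\Big(\frac{2z_t}{1+|z_t|^2},\ \frac{1+4\kappa_t^2}{m}I_m\Big).$$

The mean has norm at most one, and the variance lies in $[1/m,5/m]$. On the ball of radius $1/2$ about the origin, the density is therefore at least $\{m/(10\pi)\}^{m/2}e^{-9m/8}$. This ball contains a cube of volume $m^{-m/2}$. Hence

$$\Pr(|z_{t+1}|\le1/2\mid\text{past})\ge(10\pi)^{-m/2}e^{-9m/8}\ge e^{-3n}.$$

If $|z_t|\le1/2$, then $\kappa_t\le1/5$, and (3) gives $\widehat P_{t+1,ii}\ge(8/5)^2\widehat P_{t,ii}\ge2\widehat P_{t,ii}$. Also $\widehat P_{t,ii}\ge1$ at all times. So if $|z_t|\le1/2$ for $t=s+1,\dots,s+k$, then $\widehat P_{s+k+1,ii}\ge2^k$. Given the past up to time $s$, this has probability at least $e^{-3nk}$.

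Apply this to $\lfloor T/(k+1)\rfloor$ consecutive blocks of length $k+1$ in each of the $p$ independent rows. The probability that every block fails is at most $(1-e^{-3nk})^{p\lfloor T/(k+1)\rfloor}$. Lemma 4 completes the proof. □

PROOF OF THEOREM 4. By A1, greedy coloring uses at most $M(1+r)^D$ colors, so the perturbations exist. For labels $u,u'$, the entry $(\Omega_t)_{uu'}$ is one if they have the same class and zero otherwise.

We argue by induction in the norm $\|\cdot\|_{[\gamma]}$. Suppose that $\|\tilde P_s-P_s\|_{[\gamma]}\le\varepsilon\le\varepsilon_0$ for all $s<t$. Call a label with time $s$ and coordinate $k$ *near* $i$ if $t-r\le s<t$ and $\rho(i,k)\le r/4$. By the bounds on the blocks in Lemma 2,

$$\sum_{u\text{ not near }i}|(\Gamma_t)_{iu}|\le C(\theta_2^r+e^{-\gamma r/4})\le Ce^{-c_1r}. \tag{16}$$

Take $C_0\ge2$ and let $\rho(i,j)\le b$. Suppose that $u$ is near $i$, that $u'$ is near $j$, and that they have the same class. Their times are congruent modulo $r$ and lie among $r$ consecutive integers, so they are equal. Their coordinates have the same color and are within distance $r/4+b+r/4\le r$, so they are equal too. Hence $u=u'$.

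By (13), $(\widehat\Sigma_t-\widehat P_t)_{ij}$ is the sum of $(\Gamma_t)_{iu}(\Gamma_t)_{ju'}$ over distinct labels $u,u'$ of the same class. In each term, either $u$ is not near $i$ or $u'$ is not near $j$. From (16) and $\|\Gamma_t\|_\infty\le C_1$ we get

$$|(\widehat\Sigma_t-\widehat P_t)_{ij}|\le Ce^{-c_1r}\qquad\text{for }\rho(i,j)\le b.$$

Take $C_0\ge3\gamma/c_1$, so that $c_1r\ge3\gamma b$. Then

$$\begin{aligned}\|\tilde P_t-P_t\|_{[\gamma]}&\le\|\widehat P_t-P_t\|_{[\gamma]}+C(1+b)^De^{\gamma b-c_1r}+e^{-\gamma b}\|P_t\|_{[2\gamma]}\\&\le C_1\varepsilon^2+C_4e^{-\gamma b},\end{aligned}$$

where $C_4$ does not depend on $\varepsilon$ or $C_0$. Choose $\varepsilon=2C_4e^{-\gamma b}$. For $C_0$ large enough, $\varepsilon\le\varepsilon_0$ and $2C_1\varepsilon\le1$, so the last display is at most $\varepsilon$. This closes the induction. Lemmas 2 and 4 give the two bounds. □

PROOF OF THEOREM 5. We work on the intersection of $\mathcal E$ with three events, each concerning times $s<T$:

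- the bound (14) holds;
- all coordinates of $\bar w_s$ and $\bar v_s$ are at most $\eta$ in absolute value;
- all coordinates of $w_s,v_s,w_s^j,v_s^j$ are at most $\Lambda$ in absolute value.

The second event fails with probability at most $6pTe^{-n\eta^2/2}$. The third fails with probability at most $12npTe^{-\Lambda^2/2}=12/(npT)$. Theorem 1 and Lemmas 2 and 3 are deterministic, so they apply on $\mathcal E$ although $A_t$ is random. We define $\widehat P_t$ and $\Gamma_t$ by (3) and (12), using the gains of the nonlinear filter.

Put $e_t^j=(x_t^j-X_t)/\sigma$ and $a_t^j=(I-\widehat K_tH_t)e_t^j+\widehat K_tG_t(v_t+v_t^j)$. Then

$$e_{t+1}^j=A_ta_t^j+F_t(w_t^j-w_t)+\xi_t^j,\qquad \xi_t^j=\sigma^{-1}[\Psi_t(X_t+\sigma a_t^j)-\Psi_t(X_t)]-A_ta_t^j.$$

Let $\zeta_t^j$ stack the vectors $w_s^j-w_s$ and $v_s^j+v_s$ for $s<t$. Iterating gives

$$e_t^j=\Gamma_t\zeta_t^j+q_t^j,\qquad q_t^j=\sum_{s=0}^{t-1}\widehat\Phi_{t,s+1}\xi_s^j. \tag{17}$$

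Suppose that $\|\tilde P_s-P_s\|_{[0]}\le\varepsilon\le\varepsilon_0$ and $\max_j\|q_s^j\|_\infty\le1$ for all $s<t$. For $s<t$, Lemma 2 and (17) give $\|e_s^j\|_\infty\le2C_1\Lambda+1$, and hence $\|a_s^j\|_\infty\le C\Lambda$. Since $\sigma\Lambda\le\eta\le\delta_0$, we have $\sigma\|a_s^j\|_\infty\le1$ for small $\delta_0$. Then (10) gives $\|\xi_s^j\|_\infty\le C\sigma\Lambda^2\le C\eta$. By Lemma 2 again,

$$\max_j\|q_t^j\|_\infty\le C\eta\le1. \tag{18}$$

Centering (17) over $j$ shows that $\widehat\Sigma_t=(\Gamma_tN_t+Z')(\Gamma_tN_t+Z')^\top$, where $Z'$ has columns $(q_t^j-\bar q_t)/\sqrt{n-1}$. By (18), the rows of $Z'$ have Euclidean norm at most $C\eta$. By (14), the rows of $\Gamma_tN_t$ have Euclidean norm at most $\sqrt2C_1$. The Cauchy–Schwarz inequality and the argument of (13) give

$$\|\widehat\Sigma_t-\widehat P_t\|_{\max}\le C_2\eta,$$

where $C_2$ does not depend on $\varepsilon$ or $C_*$. Take $C_*\ge2C_2$, $\varepsilon=2C_3\delta$ and $\delta_0$ small. Then (15) holds. Together with (18) this closes the induction, and Lemma 2 gives (8).

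It remains to bound the mean. Let $\zeta_t^0$ stack the vectors $-w_s$ and $v_s$ for $s<t$. Averaging (17) over $j$, and using (18) and the bound on $\bar w_s,\bar v_s$, we get

$$\|(\bar x_t-X_t)/\sigma-\Gamma_t\zeta_t^0\|_\infty\le C\eta.$$

Theorem 1 gives $\|e_t^*\|_\infty\le C\Lambda$. The difference $d_t=\Gamma_t\zeta_t^0-e_t^*$ satisfies

$$d_0=0,\qquad d_{t+1}=\widehat\Phi_td_t+A_t(\widehat K_t-K_t)(G_tv_t-H_te_t^*).$$

Lemma 2 therefore gives $\|d_t\|_\infty\le C\delta\Lambda$. Since $\eta\le\delta$ and $\Lambda\ge1$, both bounds of the theorem follow. □

## 7. Proof of Theorem 1.

7.1. *Conjugation by exponential weights.* Fix a coordinate $k$ and a number $z\in(0,\alpha]$. Let $J$ be the diagonal matrix with $J_{ii}=e^{z\rho(i,k)}$, and write $U^{(z)}=JUJ^{-1}$. This operation preserves sums, products and inverses. Since $U^{(z)}_{ik}=e^{z\rho(i,k)}U_{ik}$,

$$|U_{ik}|\le e^{-z\rho(i,k)}\|U^{(z)}\|_2. \tag{19}$$

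The triangle inequality and convexity give

$$|e^{z\{\rho(i,k)-\rho(j,k)\}}-1|\le e^{z\rho(i,j)}-1\le(z/\alpha)e^{\alpha\rho(i,j)}.$$

Hence

$$\|U^{(z)}-U\|_2\le(z/\alpha)\|U\|_{[\alpha]}. \tag{20}$$

By A1, conjugation moves each of $A_t$, $A_t^\top$, $H_t$, $H_t^\top$, $Q_t$, $R_t$ and $P_0$ by at most $Cz$ in spectral norm.

7.2. *Analyze the conjugated Riccati recursion.* For matrices that need not be symmetric, and a parameter $\lambda=(A,A',H,H',Q,R)$, define

$$\mathcal R(U;\lambda)=A[U-UH'(HUH'+R)^{-1}HU]A'+Q.$$

Let $\lambda_t=(A_t,A_t^\top,H_t,H_t^\top,Q_t,R_t)$, and let $\lambda_t^{(z)}$ be obtained by conjugating each component. By (2),

$$P_{t+1}=\mathcal R(P_t;\lambda_t),\qquad P_{t+1}^{(z)}=\mathcal R(P_t^{(z)};\lambda_t^{(z)}).$$

All components of $(P_t,\lambda_t)$ are bounded in spectral norm, and $\|S_t^{-1}\|_2\le M$. On a spectral norm ball of fixed radius about $(P_t,\lambda_t)$, the inverse in $\mathcal R$ therefore exists and has norm at most $2M$. Since $\mathcal R$ is built from sums, products and this one inverse, its first two derivatives on the ball are bounded by a constant free of $p$ and $t$. Its derivative with respect to $U$ at the center, in an arbitrary direction $\Delta$, is

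$$A_t[\Delta-K_tH_t\Delta-\Delta H_t^\top K_t^\top+K_tH_t\Delta H_t^\top K_t^\top]A_t^\top=\Phi_t\Delta\Phi_t^\top.$$

Put $\Delta_t=P_t^{(z)}-P_t$. By (20) and Taylor's formula, there is $c_2>0$ such that, whenever $z\le c_2$ and $\|\Delta_t\|_2\le c_2$,

$$\Delta_{t+1}=\Phi_t\Delta_t\Phi_t^\top+\Xi_t,\qquad\|\Xi_t\|_2\le C(z+\|\Delta_t\|_2^2).$$

Also $\|\Delta_0\|_2\le Cz$. If $\|\Delta_s\|_2\le c_2$ for all $s<t$, then

$$\Delta_t=\Phi_{t,0}\Delta_0\Phi_{t,0}^\top+\sum_{s=0}^{t-1}\Phi_{t,s+1}\Xi_s\Phi_{t,s+1}^\top,$$

and A2 yields

$$\|\Delta_t\|_2\le C_5\Big(z+\max_{s<t}\|\Delta_s\|_2^2\Big).$$

Take $z\le c_2$ so small that $2C_5z\le c_2$ and $4C_5^2z\le1$. Induction then gives $\|\Delta_t\|_2\le2C_5z$ for all $t\le T$.

7.3. *Spatial decay.* We now have $\|S_t^{(z)}-S_t\|_2\le Cz$. For small $z$ this gives

$$\|(S_t^{-1})^{(z)}-S_t^{-1}\|_2\le Cz,\qquad\|\Phi_t^{(z)}-\Phi_t\|_2\le Cz.$$

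Fix $z$ so small that A2 and Lemma 1 give $\|\Phi_{t,s}^{(z)}\|_2\le M\theta_1^{t-s}$, with $\theta_1=(1+\theta)/2$. The choice of $z$ and all constants are independent of $k$. By (19), for all $i$ and $k$,

$$|(P_t)_{ik}|+|(S_t^{-1})_{ik}|\le Ce^{-z\rho(i,k)},\qquad|(\Phi_{t,s})_{ik}|\le M\theta_1^{t-s}e^{-z\rho(i,k)}.$$

Take $\gamma=z/4$. The volume bound in A1 gives $\max_i\sum_ke^{-z\rho(i,k)/2}\le C$. Summing over rows and over columns proves the theorem. □
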